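# Laminated Superconducting Antenna for Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a magnetic antenna whose conductors fall freely, a gravitational strain $h$ induces a signal energy of at most $h^2$ times the stored field energy. We show that a stack of stiff plates, with thin superconducting coils lining the gaps, exceeds this bound over a broad band by a factor proportional to the ratio of plate thickness to gap. At equal mass, field and flux readout, the stack lowers the readout-limited strain noise of a levitated superconducting sphere about fortyfold. One cubic meter of sapphire in a 10 T field, read out near the standard quantum limit, has a projected noise of about $2.5\times10^{-22}/\sqrt{\rm Hz}$ from 3 kHz to 1 MHz and $5\times10^{-22}/\sqrt{\rm Hz}$ at 1 kHz. If the inductive back-action is cancelled, the noise falls to $(3\text{–}5)\times10^{-23}/\sqrt{\rm Hz}$ above 100 kHz.

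---

Laser interferometers observe gravitational waves (GWs) up to the kilohertz range [1]. Light primordial black holes and superradiant boson clouds would radiate at higher frequencies [2], where magnetic antennas are among the leading broadband proposals. Carney, Higgins, Marocco and Wentzel [3] project a strain noise $\lesssim10^{-20}/\sqrt{\rm Hz}$ over 1 kHz–1 MHz for a levitated superconducting sphere. Domcke, Ellis and Rodd [4] find $\sim10^{-20}/\sqrt{\rm Hz}$ for a 10 T magnet used as a Weber bar. The Halbach version of Domcke and Bloch [5] gives $5\times10^{-20}/\sqrt{\rm Hz}$ broadband and $10^{-21}/\sqrt{\rm Hz}$ near its resonances, and the MAGI prototype [6] aims at $5.6\times10^{-19}/\sqrt{\rm Hz}$.

In this paper, we propose an antenna for the same band with a much larger signal. The sensitivity of high-frequency detectors is known to scale with their electromagnetic energy [4,7]. We turn this scaling into an inequality for freely falling conductors, and then construct an antenna that exceeds it 55-fold.

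The construction uses the rigidity of small bodies. A meter of solid is effectively in free fall above a few kHz, but a 3 mm sapphire plate resists changes of thickness up to about 2 MHz. When a GW stretches a loosely coupled stack of such plates, most of the change in length appears in the gaps. Coils lining the gaps in a uniform field therefore receive a flux proportional to the whole length of the stack, while their inductance is proportional only to the width of the gaps.

Several ingredients come from earlier work. Narrow-gap superconducting transducers are due to Paik [8], and a divided bar was operated by Drever et al. [9]. Dual detectors read a gap between a free and a stiff body [10], using wide-area sensors that reject unwanted modes [11]. Sensors shaped to one mode are also known in structural mechanics [12]. What is new here is an antenna that fills the volume of a magnet with such gaps, a closed-form solution for its response and noise, and the bound that separates it from freely falling antennas.

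*Detector concept*— We first define a figure of merit and then compute it for the stack. We use SI units and one-sided spectra, and take the GW wavelength to be much longer than the apparatus. The flux linked by the pickup of a linear magnetic antenna is

$$
\Phi=\Psi(\omega)\,h+L_p(\omega)\,I,\qquad \mathcal E\equiv\frac{|\Psi|^2}{2|L_p|}, \tag{1}
$$

where $I$ is the pickup current and $L_p$ includes the mechanical response to that current. A shorted pickup acquires the signal energy $\mathcal Eh^2$. An ideal transformer leaves $\mathcal E$ unchanged, and a matched flux amplifier of given energy resolution yields a strain noise $S_{hh}\propto1/\mathcal E$.

Suppose that all conductors fall freely, which is the limit used for the broadband response in Refs. [4,6]. We prove in the Supplemental Material that, for any geometry and any number of pickups,

$$
\mathcal E\le U, \tag{2}
$$

where $U$ is the energy stored by the static currents. Gradients and optimized pickups can at best saturate Eq. (2). To pass it, elastic stresses must pull the conductors off their geodesics.

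Consider $N+1\gg1$ square dielectric plates of side $b$, thickness $\ell$ and density $\rho$, stacked along $z$ with gaps $g\ll\ell$. The column has length $D=(N+1)\ell$ and volume $V=b^2D$. Sparse posts hold the plates apart, with stiffness $Y_s/\ell$ per unit area. A uniform field $B\hat{\mathbf y}$ lies in the plane of the plates.

The two faces bounding each gap carry superconducting strips along $x$. These are joined over the outermost posts to form a flattened solenoid with axis $y$. The films are much thinner than the penetration depth and carry no bias current, so the static field passes through them. Gap $j=1,\dots,N$ has $nw_j$ turns per unit length, with

$$
w_j=\sin\frac{\pi j}{N+1},
$$

and all gaps are wired in series. With this weighting the pickup couples to only one of the $N$ longitudinal modes of the chain of plates.

For films of sheet kinetic inductance $L_k$, the effective gap, the bare inductance and the magnetic modulus of the stack are

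$$
d=g+\frac{2L_k}{\mu_0},\qquad L_0=\frac{\mu_0n^2Vd}{2\ell},\qquad Y_B=\frac{B^2}{\mu_0}\frac{\ell}{d}. \tag{3}
$$

The column responds to $h\equiv h_{zz}$, so it has the antenna pattern of a bar. In Appendix A we solve the coupled elastic and circuit equations in thin-plate theory and find

$$
\Psi=\frac{nBV}{\pi}\,\frac{\mathcal R}{1+Y_s\chi},\qquad
L_p=L_0\left[1+\frac{Y_B\chi}{1+Y_s\chi}\right], \tag{4}
$$

$$
\mathcal R=1-r+rF(\omega),\qquad
\chi=\frac1{C_{33}}+\frac{r^2F(\omega)}{C_A}-\frac{\pi^2}{\rho D^2\omega^2}. \tag{5}
$$

Here $C_{ij}$ are the elastic constants of a plate, $r=C_{13}/C_{33}$, and $C_A=(C_{11}+C_{12})/2-r^2C_{33}$. The function $F$ describes the in-plane modes of a plate, which affect its thickness through the Poisson effect. It equals 1 at low frequency, and $F=0$ corresponds to a plate that falls freely in its own plane.

Equations (1) and (4) give our central result,

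$$
\mathcal E=\frac{Y_BV|\mathcal R|^2/\pi^2}{\big|(1+Y_s\chi)\,[1+(Y_s+Y_B)\chi]\big|}
\;\approx\;\frac{2(1-r)^2}{\pi^2}\,\frac{\ell}{d}\;\frac{B^2V}{2\mu_0}. \tag{6}
$$

The second form holds for $F=0$ and $(Y_s+Y_B)|\chi|\ll1$. It is independent of frequency and involves no quality factor. For sapphire it exceeds the field energy in the stack by $0.12\,\ell/d$.

Each in-plane mode adds a peak and a notch to $\mathcal R$. Hundreds of these modes lie in the band, but their total width obeys a sum rule. We show in the Supplemental Material that, for any plate size and any $0<c<1-r$,

$$
\int_{|\mathcal R|<c}\frac{d\omega}{\omega}\le\frac12\ln\frac{(1-c)(1-r+c)}{(1+c)(1-r-c)}. \tag{7}
$$

For $r=0.23$, $|\mathcal R|$ is more than 20% below $1-r$ on less than 6% of the logarithmic band from 1 kHz to 1 MHz. It is below half that value on at most 2.1%.

*Noise and sensitivity*— As in Ref. [3], we read the current with a flux tunable microwave resonator [14]. An input coil $L_I$ closes the pickup circuit, so the total inductance is $L=L_p+L_I$. The coil has mutual inductance $M=\sqrt{L_SL_I}$ with a SQUID loop of inductance $L_S$. It shifts the resonator frequency by $\zeta I$, where $\zeta=M\,d\omega_a/d\Phi$. The resonator has linewidth $\kappa$, photon number $\bar n$ and Kerr coefficient $\Lambda$. For ideal phase detection at temperature $T$, Appendix B gives

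$$
S_{hh}=\frac{\hbar}{|\Psi|^2}\left[\frac{|L|^2}{L_r}+L_r\left|1-\frac{L}{L_\Lambda}\right|^2\right]+\frac{4k_BT\,{\rm Im}\,L}{\omega|\Psi|^2}, \tag{8}
$$

$$
L_r=\frac{8\hbar\bar n\zeta^2}{\kappa\,(1+4\omega^2/\kappa^2)},\qquad L_\Lambda=\frac{\hbar\zeta^2}{\Lambda}. \tag{9}
$$

The three terms are shot noise, back-action and thermal noise.

For $\Lambda=0$ the bracket is smallest at $L_r=|L|$. This gives the standard quantum limit (SQL) [15],

$$
S_{hh}^{\rm SQL}=\frac{2\hbar|L|}{|\Psi|^2}\;\to\;\frac{\hbar}{\mathcal E}\qquad(L_I\ll|L_p|). \tag{10}
$$

Since $L$ is nearly constant, a single drive strength reaches this limit over most of the band.

Equation (10) includes the back-action that drives current through the electrical inductance. A Kerr term can cancel this constant part, as Bondurant proposed for radiation pressure [16], and Josephson circuits allow $\Lambda$ to be tuned [17]. Reference [3] keeps only the mechanical part. Up to normalization, its noise formulas are Eq. (8) with $L_\Lambda$ equal to the electrical inductance. We therefore quote both a plain readout, with $\Lambda=0$, and a compensated readout, with $L_\Lambda$ equal to the high-frequency value of $L$.

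Let $\delta$, $\phi$ and $\phi_s$ be the loss angles of the coils, plates and posts. Equation (4) then gives

$$
{\rm Im}\,L=(L_0+L_I)\,\delta+L_0Y_B\,\frac{{\rm Im}\,\chi+Y_s\phi_s|\chi|^2}{|1+Y_s\chi|^2}, \tag{11}
$$

with ${\rm Im}\,\chi=\phi/C_{33}$ when $F=0$.

Our benchmark has 25 separately read columns, whose inverse noise spectra add. Its parameters are as follows.

- **Plates.** We use $c$-cut sapphire, with $\rho=3980\ {\rm kg/m^3}$, $C_{33}\approx500$ GPa, $C_A\approx300$ GPa and $r\approx0.23$ [18]. The dimensions are $\ell=3$ mm, $b=20$ cm and $D=1$ m, for a total of $1\ {\rm m^3}$.
- **Coils.** Nanowires of 8 nm NbTiN with $L_k\approx35$ pH per square have microwave quality factors above $2\times10^5$ in a 6 T parallel field [13]. We assume 14 such layers in parallel, separated by insulator, and $g=2\ \mu$m. Then $d=6\ \mu$m.
- **Field and posts.** We take $B=10$ T, so $Y_B=40$ GPa. We take $Y_s=4$ GPa, which puts the open-circuit column mode at 0.5 kHz.
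- **Losses.** We assume $T=10$ mK, $\phi=10^{-7}$, $\phi_s=10^{-5}$ and $\delta=5\times10^{-6}$. Electrical quality factors of $(2\text{–}9)\times10^5$ have been measured in a bar transducer [19].
- **Resonator.** Following Ref. [3], $\bar n=100$ and $d\omega_a/d\Phi=2\pi\times1$ GHz, taken per flux quantum $\Phi_0$. We set $\kappa=2\pi\times2$ MHz.

At high frequency, Eq. (6) gives

$$
\mathcal E=2.2\times10^9\ {\rm J}=55\,\frac{B^2V}{2\mu_0},\qquad \sqrt{\hbar/\mathcal E}=2.2\times10^{-22}/\sqrt{\rm Hz}. \tag{12}
$$

Table I lists the full noise.

| Readout | 1 kHz | 3 kHz | 10 kHz | 100 kHz | 1 MHz |
|---|---|---|---|---|---|
| Plain ($L_I=0.1L_0$, $L_S=0.2$ nH) | 4.8 | 2.7 | 2.5 | 2.3 | 2.5 |
| Compensated ($L_I=L_0$, $L_S=4$ nH) | 28 | 3.9 | 1.4 | 0.48 | 0.31 |

**Table I.** $S_{hh}^{1/2}$ in units of $10^{-22}/\sqrt{\rm Hz}$, from Eqs. (4), (8) and (11) with $F=0$. Each row is one fixed setting. At low frequency $L_r/L_0=1.24$ in the first row and $248$ in the second, where $L_\Lambda=2.079L_0$. Two effects that increase the signal are omitted: $\mathcal R\ge1$ below the first in-plane mode, near 30 kHz, and the finite plate thickness adds 33% at 1 MHz.

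To separate the effect of the design from that of scale, we compare antennas with equal resources. The largest sphere of Ref. [3] has mass $m=30$ kg, radius $R=8.6$ cm, surface field 1 T and a pickup coupling of $0.11$ Wb/m. Its baseline is $R$, so $\Psi=4.7$ mWb. The favorable estimate $L_p\approx\mu_0R$ gives $\mathcal E\approx10^2$ J. A 30 kg column in 1 T has $\mathcal E=1.8\times10^5$ J. With the same readout, both the shot noise and the SQL of Eq. (10) are thus about 40 times lower in amplitude.

With a compensated readout and unlimited drive, the remaining quantum limit is mechanical. It is $8\hbar/(m\omega^2R^2)$ for the sphere and $\pi^4\hbar/[(1-r)^2m\omega^2D^2]$ for the column, which is lower in amplitude by a factor of 2.6. Our compensated readout asks no more of the SQUID than Ref. [3] does, since the flux transfer of 0.1 assumed there requires $L_S\ge0.04L_p\approx4$ nH.

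By Eq. (2), a freely falling Weber bar needs at least 2.2 GJ, the energy of $55\ {\rm m^3}$ of 10 T field, to match Eq. (12) with the same readout. The 10 T magnet of Ref. [4] stores about 0.1 GJ. With the conventional SQUID and the normalization of that paper, our benchmark gives $2\times10^{-21}/\sqrt{\rm Hz}$, compared with their $10^{-20}/\sqrt{\rm Hz}$. The much larger magnet also considered there gains through $U$ and obeys the same bound.

Reference [5] also quotes $(10^{-23}\text{–}10^{-21})/\sqrt{\rm Hz}$ over 10 kHz–1 MHz for an upgraded sphere of 1 m radius at 50 mK. That figure is a thermomechanical floor, with readout noise assumed negligible. The corresponding floor of our benchmark, from the second term of Eq. (11) at 50 mK, runs from $10^{-23}/\sqrt{\rm Hz}$ at 10 kHz to $10^{-24}/\sqrt{\rm Hz}$ at 1 MHz.

Table I is a projection that includes only quantum and thermal noise. It requires vibration isolation, intrinsic SQUID flux noise below the shot noise of $2\times10^{-8}\,\Phi_0/\sqrt{\rm Hz}$, and feedback damping of the column mode to keep the resonator linear. Linear feedback does not change $S_{hh}$. In-plane modes, and errors in the posts or winding, add narrow thermal lines that must be removed from the data. Ambient field noise enters only through the gaps, so a fluctuation $\delta B$ mimics a strain of $2g\,\delta B/(\mathcal R\ell B)\approx2\times10^{-3}\,\delta B/B$.

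The main untested assumption concerns the films. Their loss has to stay low in large multilayers at 10 T and at kHz–MHz frequencies, which goes beyond the measurements of Ref. [13]. A single layer at the demonstrated 6 T would still give $\mathcal E=6\,B^2V/2\mu_0$ and an SQL of $1.1\times10^{-21}/\sqrt{\rm Hz}$.

*Outlook*— In $10^7$ s, the benchmark would reach unit signal-to-noise ratio for a coherent strain of about $8\times10^{-26}$ with the plain readout. The compensated readout would reach $(1\text{–}2)\times10^{-26}$ above 100 kHz. The most optimistic configuration of Ref. [3] reaches $\sim10^{-24}$ in the same time, so the distance to which a given source can be seen grows by one to two orders of magnitude. Interferometers and the proposed dual detectors [11] remain more sensitive at the low end of the band, and resonant devices can be better in narrow windows.

Narrower gaps or stronger fields can improve the SQL by at most a further factor of about four. As $Y_B\to\infty$, Eq. (6) saturates near $(1-r)^2C_{33}V/\pi^2$, which is set by the elastic modulus alone. Because the gain in Eq. (6) is local, it can be tested on a small stack by measuring $L_p(\omega)$ as a function of $B$. The same measurement gives the loss in Eq. (11).

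## End Matter

*Appendix A: Response of the stack*— We treat each coil as a uniform current sheet and the posts as a uniform layer of massless springs acting along $z$. We drop relative corrections of order $g/\ell$, $N^{-2}$ and $(\omega\ell/v)^2$, where $v=\sqrt{C_{33}/\rho}$. The last of these is examined in the Supplemental Material. We also neglect capacitance. With 50 turns in the central gap, $L_0\approx3\ \mu$H per column, so a few tens of pF leave the electrical resonance above 10 MHz.

Let $\xi_j$ be the change in the proper width of gap $j$, averaged over its area. The sheet current $nw_jI$ stores the energy $\tfrac12(nw_jI)^2(\mu_0g+2L_k)b^2$. Summing with $\sum_jw_j^2=(N+1)/2$ gives $L_0$ in Eq. (3). The linked flux and the mean pressure in gap $j$ are

$$
\Phi=L_0I+nBb^2\sum_jw_j\xi_j,\qquad P_j=nw_jBI-Y_s\xi_j/\ell. \tag{A1}
$$

The GW also changes $B$ and $b$ by fractions of order $h$. These changes multiply the static area of the gap, so their contribution is smaller by $g/\ell$.

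Plate $j=0,\dots,N$ lies between gaps $j$ and $j+1$, with $P_0=P_{N+1}=0$. Its flexural modes have zero mean displacement and do not enter $\xi_j$. Its center, at height $z_j$, feels the tidal acceleration $z_j\ddot h/2$. With time dependence $e^{-i\omega t}$, its proper displacement is

$$
Z_j=\frac{z_jh}{2}-\frac{P_j-P_{j+1}}{\rho\ell\omega^2}. \tag{A2}
$$

For the internal motion we use the displacement $u_i$ in transverse-traceless (TT) coordinates. There is then no body force, and the strain is $e_{ik}=\partial_{(i}u_{k)}+h_{ik}/2$ [20]. The mean normal stress is $\sigma_{zz}=-\bar P_j$, where $\bar P_j=(P_j+P_{j+1})/2$. With Greek indices running over $x,y$, Hooke's law gives

$$
e_{zz}=-\frac{\bar P_j}{C_{33}}-r\,e_{\alpha\alpha},\qquad
\sigma_{\alpha\beta}=C'_{\alpha\beta\mu\nu}e_{\mu\nu}-r\bar P_j\,\delta_{\alpha\beta}. \tag{A3}
$$

The plane-stress tensor $C'$ is isotropic because $z$ is a threefold axis, and $C'_{\alpha\beta\mu\mu}=2C_A\delta_{\alpha\beta}$. We have dropped the nonuniform part of the post pressure, which changes $C'$ by a fraction $r^2Y_s/C_A<10^{-3}$.

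The in-plane motion obeys $\rho\ddot u_\alpha=\partial_\beta\sigma_{\alpha\beta}$ with free edges. By the symmetry of the square, the traceless part of $h_{\alpha\beta}$ does not affect the area average $\langle e_{\alpha\alpha}\rangle$. Since $h_{\alpha\alpha}=-h$, the remaining source is a uniform stress $-s\,\delta_{\alpha\beta}$ with $s=C_Ah/2+r\bar P_j$.

Expand in free-edge modes $\mathbf u_k$ of frequency $\omega_k$, normalized by $\rho\int|\mathbf u_k|^2d^2x=1$. Mode $k$ has amplitude $s\int\nabla\!\cdot\mathbf u_k\,d^2x/(\omega_k^2-\omega^2)$, and rigid motions are not driven. Hence $\langle\partial_\alpha u_\alpha\rangle=Fs/C_A$, where

$$
F(\omega)=\sum_k\frac{p_k\,\omega_k^2}{\omega_k^2-\omega^2},\qquad
p_k=\frac{C_A}{b^2\omega_k^2}\Big(\int\nabla\!\cdot\mathbf u_k\,d^2x\Big)^2\ge0. \tag{A4}
$$

The static solution is the uniform dilation $s/C_A$, so $\sum_kp_k=1$. Substituting $\langle e_{\alpha\alpha}\rangle=-h/2+Fs/C_A$ into Eq. (A3) gives

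$$
\langle e_{zz}\rangle_j=\frac{r(1-F)}{2}\,h-\Big(\frac1{C_{33}}+\frac{r^2F}{C_A}\Big)\bar P_j. \tag{A5}
$$

The gap changes by $\xi_j=Z_j-Z_{j-1}-\tfrac\ell2\big(\langle e_{zz}\rangle_j+\langle e_{zz}\rangle_{j-1}\big)$, that is,

$$
\frac{\xi_j}{\ell}=\frac{\mathcal Rh}{2}+\Big(\frac1{C_{33}}+\frac{r^2F}{C_A}\Big)\frac{P_{j-1}+2P_j+P_{j+1}}{4}-\frac{2P_j-P_{j-1}-P_{j+1}}{\rho\ell^2\omega^2}. \tag{A6}
$$

Set $\theta=\pi/(N+1)$. The weights satisfy $w_{j-1}+w_{j+1}=2w_j\cos\theta$ and $w_0=w_{N+1}=0$. They are therefore an eigenvector of both symmetric difference operators in Eq. (A6), with eigenvalues $\cos^2(\theta/2)\approx1$ and $4\sin^2(\theta/2)\approx\theta^2$. Also, $\sum_jw_j=\cot(\theta/2)\approx2(N+1)/\pi$.

Multiplying Eq. (A6) by $w_j$ and summing gives a closed equation for $X=\sum_jw_j\xi_j/\ell$:

$$
X=\frac{N+1}{\pi}\,\mathcal Rh+\chi\Big(\frac{N+1}{2}\,nBI-Y_sX\Big). \tag{A7}
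$$

Solving for $X$ and inserting it in $\Phi=L_0I+nBb^2\ell X$ yields Eq. (4).

*Appendix B: Hamiltonian and output noise*— Let $\Phi_m=nBb^2\ell X$ be the motional flux, and let $a$ annihilate a resonator photon. In the rotating-wave approximation,

$$
H=H_{\rm mech}+\frac{(\hbar\zeta a^\dagger a-\Phi_m)^2}{2(L_0+L_I)}+\hbar\omega_aa^\dagger a-\frac{\hbar\Lambda}{2}a^{\dagger2}a^2. \tag{B1}
$$

The loop current is $I=(\hbar\zeta a^\dagger a-\Phi_m)/(L_0+L_I)$. The second term of $H$ produces both the magnetic pressure in Eq. (A1) and the frequency shift $\zeta I$. It also shows that each photon applies a flux $\hbar\zeta$ to the loop, as reciprocity requires.

We drive the resonator at its shifted resonance, subtract static offsets, and write $a=\sqrt{\bar n}+(a_1+ia_2)/\sqrt2$ in the rotating frame. Using Eq. (1) to eliminate the mechanics, the linearized equations are

$$
\begin{aligned}
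\dot a_1&=-\tfrac\kappa2a_1+\sqrt\kappa\,a_1^{\rm in},\\
\dot a_2&=-\tfrac\kappa2a_2+\sqrt\kappa\,a_2^{\rm in}-\sqrt{2\bar n}\,\zeta I+2\bar n\Lambda a_1,\\
L(\omega)I&=\hbar\zeta\sqrt{2\bar n}\,a_1-\Psi h-\Phi_T,
\end{aligned} \tag{B2}
$$

where $\Phi_T$ is the thermal flux noise. The first equation is autonomous and the antenna is passive, so the linearized system is stable.

With $a_2^{\rm out}=a_2^{\rm in}-\sqrt\kappa\,a_2$ and $\chi_c=(\kappa/2-i\omega)^{-1}$, the solution is

$$
a_2^{\rm out}=-\frac{\chi_c}{\chi_c^*}\left[a_2^{\rm in}-L_r\Big(\frac1L-\frac1{L_\Lambda}\Big)a_1^{\rm in}+\sqrt{2\bar n\kappa}\,\chi_c^*\,\zeta\,\frac{\Psi h+\Phi_T}{L}\right]. \tag{B3}
$$

Here $L_r=2\hbar\bar n\kappa\zeta^2|\chi_c|^2$, which is Eq. (9). The coefficient of $h$ has squared modulus $L_r|\Psi|^2/(\hbar|L|^2)$.

The two vacuum inputs have unit one-sided spectra and no symmetrized cross-spectrum. For $\hbar\omega\ll k_BT\ll\hbar\omega_a$, the fluctuation-dissipation theorem gives $S_{\Phi_T}=4k_BT\,{\rm Im}L/\omega$ [15]. Dividing the output noise by the squared coefficient of $h$ gives Eq. (8). A detection efficiency $\eta$ would divide its first term by $\eta$.

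Equation (11) follows from Eq. (4) by replacing $Y_s$ with $\tilde Y_s=Y_s(1-i\phi_s)$ and using

$$
{\rm Im}\,\frac{\chi}{1+\tilde Y_s\chi}=\frac{{\rm Im}\,\chi+Y_s\phi_s|\chi|^2}{|1+\tilde Y_s\chi|^2}.
$$

## Supplemental Material

We first prove the free-fall bound. We then derive the sum rule for the notches, and finally examine the thin-plate approximation.

### Bound for freely falling conductors

Consider London superconductors with penetration depth $\lambda$ in a nonmagnetic medium, well below their electromagnetic resonances. They carry persistent currents and are at rest in TT coordinates. The pickups carry no static current. Let $h$ be the largest absolute eigenvalue of $h_{ij}$, which agrees with the main text for an optimally oriented wave.

The spatial metric $\gamma_{ij}=\delta_{ij}+h_{ij}$ has unit determinant to first order. Let $B^i=\epsilon^{ijk}\partial_jA_k$, and let $\mathcal A_i$ be the gauge-invariant vector potential inside the conductors. The energy is

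$$
W=\frac1{2\mu_0}\int d^3x\,\Big(\gamma_{ij}B^iB^j+\lambda^{-2}\gamma^{ij}\mathcal A_i\mathcal A_j\Big)=\frac12\|\psi\|^2+\frac12\langle\psi,\hat h\psi\rangle+O(h^2). \tag{S1}
$$

Here $\psi=(\mathbf B,\boldsymbol{\mathcal A}/\lambda)/\sqrt{\mu_0}$. The operator $\hat h$ acts as $h_{ij}$ on the first entry and as $-h_{ij}$ on the second, so its norm is $h$.

The fields minimize $W$ at fixed fluxoids. These constraints do not involve the metric, since the conductors stay at fixed coordinates. To first order in $h$ we may therefore evaluate Eq. (S1) on the unperturbed minimizer.

That minimizer is linear in the fluxoids: $\psi=\psi_0+\sum_p\Phi_p\psi_p$, where $\Phi_p$ is the change in the flux linked by pickup $p$ and $\|\psi_0\|^2=2U$. The currents are $I_p=\partial W/\partial\Phi_p$. They vanish in the static state, so $\langle\psi_p,\psi_0\rangle=0$ and

$$
I_p=\sum_q\langle\psi_p,\psi_q\rangle\,\Phi_q+J_p,\qquad J_p=\langle\psi_p,\hat h\psi_0\rangle. \tag{S2}
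$$

Comparison with Eq. (1) shows that the Gram matrix $\mathsf G_{pq}=\langle\psi_p,\psi_q\rangle$ is the inverse inductance matrix, and that $\Psi h=-\mathsf G^{-1}J$. Let $\Pi$ be the orthogonal projector onto the span of the $\psi_p$. The total signal energy is

$$
\mathcal Eh^2=\tfrac12h^2\,\Psi^{\mathsf T}\mathsf G\Psi=\tfrac12J^{\mathsf T}\mathsf G^{-1}J=\tfrac12\|\Pi\hat h\psi_0\|^2\le h^2U. \tag{S3}
$$

This proves Eq. (2). The stack escapes the bound because its films move in TT coordinates by about $h\ell$, which is large compared with $hd$.

### Bandwidth affected by in-plane modes

The argument is a logarithmic form of Boole's identity [21]. Neglect damping, set $y=\omega^2$ and $y_k=\omega_k^2$, and first take finitely many distinct modes with $p_k>0$ and $\sum_kp_k=1$.

For $0<r<1$, $\mathcal R$ increases with $y$ away from its poles. It is at least 1 below the first pole and runs from $-\infty$ to $+\infty$ between consecutive poles. Above the last pole it runs from $-\infty$ to $1-r$.

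For any real $t<1-r$, the equation $\mathcal R=t$ therefore has exactly one root $y_k'$ following each pole $y_k$, and

$$
\mathcal R-t=(1-r-t)\prod_k\frac{y_k'-y}{y_k-y}. \tag{S4}
$$

The set where $\mathcal R<t$ is the union of the intervals $(y_k,y_k')$. Evaluating Eq. (S4) at $y=0$, where $\mathcal R=1$, gives

$$
\int_{\mathcal R<t}\frac{d\omega}{\omega}=\frac12\sum_k\ln\frac{y_k'}{y_k}=\frac12\ln\frac{1-t}{1-r-t}. \tag{S5}
$$

Subtracting the case $t=-c$ from the case $t=c$ gives Eq. (7) with equality.

For infinitely many modes, truncate Eq. (A4) and assign the omitted weight to the last mode kept. The truncated functions converge to $F$ away from the poles, and Fatou's lemma gives Eq. (7).

We can also estimate the width of the thermal lines by treating them as isolated. At fractional detuning $\epsilon$ from mode $k$, with $\phi\ll|\epsilon|\ll1$, we have ${\rm Im}F\approx p_k\phi/4\epsilon^2$. By Eq. (11), the line exceeds the electrical loss over a fractional width

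$$
\left(\frac{Y_Br^2p_k\phi}{C_A\delta}\right)^{1/2}\approx0.012\sqrt{p_k}.
$$

Weyl's law gives about 500 fully symmetric modes below 1 MHz. Since $\sum_k\sqrt{p_k}\le\sqrt{500}$ over these modes, the lines cover roughly 4% of the logarithmic band or less.

### Finite plate thickness

Equations (4)–(7) assume that $\vartheta=\omega\ell/2v$ is small. In the benchmark $\vartheta=0.25$ at 300 kHz and $0.84$ at 1 MHz. In this upper range a plate is many acoustic wavelengths wide, so we use the laterally infinite plate, which can be solved for any $\vartheta$.

With pressure $P$ on both faces, the solution is $u_z\propto\sin(\omega z/v)$, subject to

$$
C_{33}\,\partial_zu_z+\tfrac12(C_{33}-C_{13})\,h=-P\qquad\text{at }z=\pm\ell/2. \tag{S6}
$$

The gap changes by $\xi=-2u_z(\ell/2)$, which gives

$$
\frac{\xi}{\ell}=\frac{\tan\vartheta}{\vartheta}\left[\frac{(1-r)h}{2}+\frac{P}{C_{33}}\right]. \tag{S7}
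$$

As $\vartheta\to0$, this reproduces Eq. (A6) with $F=0$ and uniform pressure. The factor $\tan\vartheta/\vartheta$ is 1.02 at 300 kHz and 1.33 at 1 MHz, and its first pole is at 1.9 MHz. Finite thickness therefore raises the smooth signal throughout the band. The bound on the notches, Eq. (7), is established within thin-plate theory only.
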